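\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\Nh}{\mathcal{N}_h}
\newcommand{\Sh}{\overline{S}_h}
\newcommand{\Vh}{\mathbf{V}_h}

\title{A Penalty-Free Broken $P_1$-Nonconforming Method for Interface Problems:
Optimal Convergence with the Crouzeix--Raviart Stencil and a Sharp Angle Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a second order elliptic problem in $\mathbb R^d$ whose coefficient
jumps by a factor $\rho$ across a $C^2$ interface that cuts a quasi-uniform
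simplicial mesh. The broken $P_1$-nonconforming method of Kwak and Wee has no
penalty terms and keeps the Crouzeix--Raviart stencil, but it is now known to be
suboptimal in general. The known remedies add face terms or unknowns. We show
that it suffices to replace the coefficient on each cut element by an explicit
symmetric positive definite tensor. On nonobtuse meshes we prove optimal $H^1$,
energy and $L^2$ estimates for $L^2$ data, with constants independent of $\rho$
and of the position of the interface. In the plane, the method is optimal if the
angles stay below $\pi/2+2\arctan\rho^{-1/2}$, and above this threshold no choice
of nonnegative tensors on the cut elements gives an order better than $1/2$ on all
meshes. On meshes with arbitrary angles we recover the optimal orders by changing
$O(1+\log\rho)$ layers of elements, with constants polylogarithmic in $\rho$. A
conservative flux of optimal order is obtained by a local formula.
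\end{abstract}

\noindent{\bf AMS subject classifications.} 65N15, 65N30, 35R05.

\section{Introduction}

Heat conduction in composites and flow through layered porous media lead to
elliptic equations whose coefficient is discontinuous across an interface. The
solution has a kink there, and standard finite elements lose accuracy unless the
mesh follows the interface. Immersed finite elements \cite{LLW} keep the mesh and
build the kink into the shape functions. Much of their appeal is that the
unknowns and the sparsity pattern of the matrix need not change when the interface
moves.

Kwak and Wee \cite{KW} combined this idea with the Crouzeix--Raviart element
\cite{CR}. Their scheme uses broken linear functions with edge averages as degrees
of freedom, and the plain elementwise Galerkin form. For uniform right triangles
they stated estimates of order $h$ in the broken $H^1$-norm and $h^2$ in the
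$L^2$-norm. Their consistency argument, however, treats the flux on a cut element
as if it were in $H^1$, while its tangential component jumps. Ji, Wang, Chen and
Li \cite{JWCL} showed that the scheme need not be optimal when the solution varies
along the interface, and gave an example with orders $1/2$ and $1$.

The optimal orders have since been recovered in several ways. In \cite{JWCL}, and
in \cite{Ji} for three dimensions, consistency and stabilization terms are added
on the cut faces. These terms couple all unknowns of two adjacent elements. Park
and Kwak \cite{PK} use a stabilized virtual element method with additional
unknowns on cut edges. These analyses do not give constants independent of the
contrast. Such constants were obtained in the plane by Guzm\'an, S\'anchez and
Sarkis \cite{GSS}, with discontinuous elements along the interface and penalties
on the jumps of values and gradients, and in \cite{BGSS} for an unfitted Nitsche
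method. All these methods give up the matrix structure of \cite{KW}.

Another line of work keeps the matrix structure and assigns an effective tensor
to each cut cell; see \cite{MDHLD} for finite differences, \cite{DWS} for
laminated elements, and \cite{Xu} for a related treatment of thin barriers. We
know of no optimal energy estimate for a Crouzeix--Raviart scheme of this kind.

In this paper we determine when the estimates claimed in \cite{KW} can be had with
the standard Crouzeix--Raviart matrix structure. Our matrix is the usual one for
a piecewise constant tensor, given in closed form by \eqref{B}. It is symmetric
positive definite and has at most $2d+1$ entries in a row. The computed solution
is a broken linear function on each cut element. Let $\rho>1$ be the contrast.
First, on nonobtuse meshes in any dimension, which include the meshes of
\cite{KW}, only the cut elements are changed, and the $H^1$, energy and $L^2$
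estimates are optimal with constants independent of $\rho$ (Theorems
\ref{thm:H1} and \ref{thm:L2}). Next, in the plane, changing the cut elements
suffices if the angles stay below
\begin{equation}\label{alpha}
\alpha_\rho=\frac\pi2+2\arctan\rho^{-1/2},
\end{equation}
and this threshold is sharp for all schemes with nonnegative element tensors
(Theorem \ref{thm:sharp}). Finally, the angle condition disappears in every
dimension if $O(1+\log\rho)$ layers of elements are changed. The constants then
grow at most like a power of $1+\log\rho$.

The tensor comes from bending the cut faces at the interface, so that they are
flat in coordinates in which the flux has no jump. Changes of variables adapted to
a layered coefficient go back to Babu\v ska, Caloz and Osborn \cite{BCO}; see
\cite{FO} for mixed methods with such coefficients. We approximate the interface
by a discrete level set as in \cite{Ji}. The nonobtuse condition also governs the
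unisolvence of nodal immersed elements \cite{JWCL2}. Our load vector borrows
gradients from nearby uncut elements, in the spirit of discrete extension
\cite{BHL}, and our flux formula is modelled on those of \cite{Marini,KW}.

Section \ref{sec:pre} introduces the tensor and proves the interpolation
estimates. Sections \ref{sec:H1} and \ref{sec:L2} contain the scheme and its error
analysis, and Section \ref{sec:flux} the conservative flux. Section
\ref{sec:sharp} shows that \eqref{alpha} is sharp. The bounds on a single element
are proved in the appendix.

\section{Preliminaries}\label{sec:pre}

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded convex polytope. A connected
closed $C^2$ hypersurface $\Gamma\subset\Omega$ divides it into $\Omega^+$ and
$\Omega^-$, either of which may be the inner part. The coefficient $\beta$ equals
a constant $\beta^\pm$ in $\Omega^\pm$, with $\beta^+>\beta^->0$. After division by
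$\beta^-$ we may assume
\[
\beta^-=1,\qquad \beta^+=\rho>1 .
\]
Given $f\in L^2(\Omega)$, we seek $p\in H^1_0(\Omega)$ with
\begin{equation}\label{weak}
\int_\Omega\beta\nabla p\cdot\nabla q=(f,q)\qquad\forall q\in H_0^1(\Omega),
\end{equation}
and we put $\sigma=\beta\nabla p$. We write $\|\cdot\|_{j,D}$ for the norm of
$H^j(D)$, omitting $D=\Omega$, and $\av{\cdot}_D$ for the mean over $D$. We set
$t_\pm=\max(\pm t,0)$. The divergence of a matrix field is taken by rows.

The following uniform regularity result is known; see \cite{CGH} for $d=2$. We
recall how it follows from the classical estimates.

\begin{theorem}\label{thm:reg}
The restrictions of $p$ to $\Omega^\pm$ have extensions $p^\pm\in H^2(\Omega)$ with
\[
\|\nabla p^-\|_1+\rho\|\nabla p^+\|_1\le C\|f\|_0,\qquad C=C(\Omega,\Gamma).
\]
\end{theorem}
\begin{proof}
Let $N^\pm=\|\nabla p\|_{1,\Omega^\pm}$. For $\rho$ in a bounded interval
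$[1,\rho_0]$, the bound $N^-+\rho N^+\le C\|f\|_0$ is the classical piecewise $H^2$
estimate \cite{LU,Grisvard}. The $H^2$ estimate in $\Omega^+$ with Neumann data on
$\Gamma$ gives $\rho N^+\le C(\|f\|_0+N^-)$. The one in $\Omega^-$ with Dirichlet
data, together with $\|p\|_1\le C\|f\|_0$, gives $N^-\le C(\|f\|_0+N^+)$. For large
$\rho$ the bound follows by absorption. Finally, extend $p-\av{p}_{\Omega^\pm}$ and
add the mean back.
\end{proof}

Let $\varphi$ be the signed distance to $\Gamma$, positive in $\Omega^+$, and let
$U_\delta=\{|\varphi|\le\delta\}$. For small $\delta$ we have
$\varphi\in C^2(U_\delta)$, and for $z\in H^1(\Omega)$ (see \cite[Lemma 2.1]{LMWZ})
\begin{equation}\label{strip}
\|z\|_{0,U_\delta}\le C\delta^{1/2}\|z\|_1,\qquad
\|z\|_{0,U_\delta}\le C\delta\|\nabla z\|_{0,U_\delta}\quad\text{if }z|_\Gamma=0 .
\end{equation}

Let $\Th$ be a conforming mesh of closed simplices with diameters at most $h$ and
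inradii at least $c_0h$. We assume nothing about the way $\Gamma$ meets the
elements. Let $I_h$ be continuous piecewise linear nodal interpolation. Let $\Sh$
be the Crouzeix--Raviart space, whose members are piecewise linear and have
single-valued face means that vanish on $\partial\Omega$. Let
$\Vh\subset H(\Div,\Omega)$ be the lowest order Raviart--Thomas space. Put
\[
b(t)=\begin{cases}1,&t\le0,\\ \rho,&t>0,\end{cases}\qquad
\varphi_h=I_h\varphi,\qquad \beta_h=b(\varphi_h).
\]
Near $\Gamma$ we have $|\varphi-\varphi_h|+h|\nabla(\varphi-\varphi_h)|\le Ch^2$. Let
$\tilde p=p^+$ where $\varphi_h>0$ and $\tilde p=p^-$ elsewhere, and let
$\tilde\sigma=\beta_h\nabla_h\tilde p$, where $\nabla_h$ is the piecewise gradient.
These functions agree with $p$ and $\sigma$ outside $U_{Ch^2}$. By \eqref{strip},
\begin{equation}\label{mismatch}
\|\beta^\pm\nabla p^\pm\|_{0,U_{Ch^2}}+\|\nabla_h(p-\tilde p)\|_0
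+\|\sigma-\tilde\sigma\|_0+h^{-1}\|p-\tilde p\|_0\le Ch\|f\|_0 .
\end{equation}

The method depends on a continuous piecewise linear function $g$, and the
estimates depend on a number $L\ge1$. We treat three cases together.
\begin{itemize}
\item[(I)] \emph{No element meeting $\Gamma$ has a dihedral angle larger than
$\pi/2$.} We take $g=I_h(\beta\varphi)$ and $L=1$.
\item[(II)] \emph{$d=2$, and all angles are at most $\alpha<\alpha_\rho$.} We take
$g=I_h(\beta\varphi)$. We fix $\rho'>\rho$ with $\alpha<\alpha_{\rho'}$ and put
$L=\max\{\rho,(\rho'-1)/(\rho'-\rho)\}$.
\item[(III)] \emph{No angle condition.} Fix $c_1=c_1(c_0,d)\in(0,1]$ such that
$(e^{c_1}-1)h\sum_i|\nabla\lambda_i|\le1/4$ for the barycentric coordinates
$\lambda_i$ of every element. We take $L=1+c_1^{-1}\log\rho$ and
$g=I_h(h\Psi(\varphi/h))$, where
\[
\Psi(t)=\begin{cases}
t,&t\le t_0,\\ t_0+(e^{c_1(t-t_0)}-1)/c_1,&t_0\le t\le t_1,\\ \rho t,&t\ge t_1,
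\end{cases}
\qquad
\begin{aligned}
t_1&=c_1^{-1}\Big(1-\frac{\log\rho}{\rho-1}\Big),\\ t_0&=t_1-c_1^{-1}\log\rho .
\end{aligned}
\]
Here $t_0\le0\le t_1$, $\Psi\in C^1$, $1\le\Psi'\le\rho$, and $\log\Psi'$ has
Lipschitz constant $c_1$.
\end{itemize}
From now on, $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le CL^sY$, and we assume
$Lh\le h_0$. The numbers $C$, $s$ and the small number $h_0\le1$ depend only on
$\Omega$, $\Gamma$ and $c_0$. In case (I), therefore, no hidden constant depends on
$\rho$.

Define the Lipschitz functions
\[
\tilde g=\beta_h\varphi_h,\qquad w=g-\tilde g,\qquad y=\frac{g}{b(g)^2},\qquad
\tilde y=\frac{\tilde g}{b(\tilde g)^2}=\frac{\varphi_h}{\beta_h}.
\]
We call $T$ an \emph{interface element} if $w\not\equiv0$ on $T$. In cases (I) and
(II) these are exactly the elements on which $\varphi_h$ takes both signs. In all
cases the interface elements lie in $U_{Lh}$, and on them
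\begin{equation}\label{sizes}
-Lh\le g\le\rho Lh,\qquad |\nabla g|+|\nabla w|+h^{-1}|w|\lesssim\rho,\qquad
|y|+|\tilde y|\lesssim h .
\end{equation}
On any other element $\tilde g$ is linear, so $\beta_h$ is constant in its interior.

\subsection{Local functions and the tensor on an interface element}

Let $\Nh$ be the set of elements that meet $U_{(L+1)h}$. On $T\in\Nh$ put
\begin{gather*}
\nu=\nabla\varphi_h,\qquad n=\nu/|\nu|,\qquad P=I-n\otimes n,\qquad
k=\nabla g/|\nu|,\qquad \gamma=k\cdot n,\\
\theta=|T\cap\{g<0\}|/|T|,\qquad m=\theta+(1-\theta)\rho^{-2}.
\end{gather*}
Note that $|\nu|=1+O(h)$ and $\av{\nabla y}_T=m\nabla g$. The broken linear space of
\cite{KW}, for the plane $\varphi_h=0$, is
\[
\widehat S_h(T)=\{c+\xi\cdot x+\mu\tilde y:\ c,\mu\in\mathbb R,\ \xi\perp\nu\}.
\]
Lemma \ref{lem:element} will show that $\gamma>0$. We can therefore define the
symmetric positive definite tensor
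\begin{equation}\label{B}
B_T=\gamma\,(P+m\,k\otimes k)^{-1}.
\end{equation}
On a non-interface element this equals $\beta_hI$, and we set $B_T=\beta I$ for
$T\notin\Nh$. We write $|z|_B^2=B_Tz\cdot z$ and $|z|_{B^{-1}}^2=B_T^{-1}z\cdot z$.

\begin{lemma}\label{lem:patch}
Let $T\in\Nh$, $\xi\perp\nu$, $\mu\in\mathbb R$ and
$M=(\xi\otimes\nu-\nu\otimes\xi)/|\nu|^2$. Then
\begin{equation}\label{patch}
B_T(\xi+\mu m\nabla g)=M\nabla g+\mu\nu .
\end{equation}
Moreover, for all $z\in\mathbb R^d$,
\begin{equation}\label{forms}
\gamma|z|_B^2=|\gamma z-(z\cdot n)k|^2+m^{-1}(z\cdot n)^2,\qquad
\gamma|z|_{B^{-1}}^2=|Pz|^2+m(k\cdot z)^2 .
\end{equation}
\end{lemma}
\begin{proof}
The vector $\Sigma=M\nabla g+\mu\nu$ satisfies $P\Sigma=\gamma\xi$ and, as $M$ is
skew, $k\cdot\Sigma=\mu\gamma|\nu|$. This gives \eqref{patch}. Any $z$ can be
written as $\xi+\mu m\nabla g$ with $\mu m|\nu|=z\cdot n/\gamma$, and then
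$|z|_B^2=z\cdot\Sigma=\gamma(|\xi|^2+m\mu^2|\nu|^2)$. This is the first formula in
\eqref{forms}. The second is the definition of $B_T$.
\end{proof}

For a flat interface, \eqref{patch} is the patch test. Indeed,
$\xi+\mu m\nabla g$ is the gradient of the Crouzeix--Raviart interpolant of
$\xi\cdot x+\mu y$, and $M\nabla g+\mu\nu$ has continuous normal components.

\begin{remark}\label{rem:bent}
The map $X_T(x)=x+(g/b(g)-\varphi_h)\nu/|\nu|^2$ has Jacobian $\gamma/b(g)$. In cases
(I) and (II) it fixes the vertices and the uncut faces of $T$, and bends the cut
faces. Continue $\varphi_h|_T$ linearly and let $q=c+\xi\cdot x+\mu\tilde y$. Then
$q\circ X_T=c+\xi\cdot x+\mu y$ and
$\int_{X_T(T)}\beta_h|\nabla q|^2=|T|\,|\xi+\mu m\nabla g|_B^2$. So \eqref{B} gives
the penalty-free Galerkin form for $\widehat S_h(T)$ on the bent element.
\end{remark}

Number the vertices of an element so that
$\varphi(a_0)\ge\dots\ge\varphi(a_d)$, and let $F_i$ be the face opposite $a_i$. We
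write $a_T=a_d$, $F_T=F_d$, $F_T^*=F_0$, and denote by $x_T$ the barycenter of $F_T$
and by $n_T^*$ the outer unit normal of $F_T^*$. On an interface element put
\[
H_i=1+g_+(a_i)/h,\qquad \eta_T=-n\cdot n_T^*,\qquad \kappa_T=H_0/(\gamma H_1).
\]
The next lemma is proved in the appendix.

\begin{lemma}\label{lem:element}
On every interface element $\gamma>0$, $\gamma^{-1}\lesssim1$, and
\begin{equation}\label{Bbounds}
|z|_B\lesssim\rho|z|,\qquad \av{g_-}_{F_i}\,|\nabla\lambda_i|_B\lesssim1
\quad(0\le i\le d).
\end{equation}
In cases {\rm(II)} and {\rm(III)}, $|z|_{B^{-1}}\lesssim|z|$. In case {\rm(I)},
\begin{equation}\label{Binv}
|z|_{B^{-1}}^2\lesssim|z|^2+\kappa_T(z\cdot n_T^*)^2,\qquad \eta_T\ge0,\qquad
\kappa_T\eta_T\lesssim1 .
\end{equation}
\end{lemma}

We now attach a broken linear function $Rv$ to each piecewise linear $v$. For
$T\in\Nh$ let $\omega_T$ be the ball of radius $8Lh$ about $x_T$. For an interface
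element $T$ choose non-interface elements $K_T^\pm\subset\omega_T$ on which
$\beta_h=\beta^\pm$. For example, take elements containing the points with
$\varphi=\pm(L+1)h$ on the normal through $x_T$. Set $Rv=v$ on non-interface
elements, and on interface elements set
\begin{equation}\label{R}
\begin{gathered}
Rv=v(x_T)+\xi_T(v)\cdot(x-x_T)+\mu_T(v)\big(\tilde y-\av{y}_{F_T}\big)
\in\widehat S_h(T),\\
\xi_T(v)=P\,\nabla v|_{K_T^+},\qquad \mu_T(v)=|\nu|^{-2}\,\nu\cdot\nabla v|_{K_T^-}.
\end{gathered}
\end{equation}
Define
\[
a_h(u,v)=\sum_{T\in\Th}\int_TB_T\nabla u\cdot\nabla v .
\]
Each element serves as $K_T^\pm$ for $O(1)$ elements $T$. Hence \eqref{sizes} gives
\begin{equation}\label{stab}
\|\beta_h^{1/2}\nabla_hRv\|_0^2+h^{-2}\sum_T\|Rv-v(x_T)\|_{0,T}^2\lesssim a_h(v,v).
\end{equation}

\subsection{Approximation property}

Let $Z=(\nabla p^-,\rho\nabla p^+)$. We measure local errors by
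\[
E_T=\begin{cases}
h\|\nabla Z\|_{0,\omega_T}+h^{1/2}\|Z\|_{0,\omega_T},&T\in\Nh,\\
h\|\nabla Z\|_{0,T},&T\notin\Nh,\end{cases}
\qquad \eps_T=h^{-d/2}E_T .
\]
The balls $\omega_T$ lie in $U_{11Lh}$ and overlap at most $CL^d$ times. By Theorem
\ref{thm:reg} and \eqref{strip},
\begin{equation}\label{sumE}
\sum_TE_T^2\lesssim h^2\|f\|_0^2 .
\end{equation}
For $T\in\Nh$ define constants $\xi_T\perp\nu$ and $\mu_T$ by
$\av{\nabla p^+}_{\omega_T}=\xi_T+\rho^{-1}\mu_T\nu$, and put
\[
M_T=(\xi_T\otimes\nu-\nu\otimes\xi_T)/|\nu|^2,\qquad G_T=\xi_T+\mu_Tm\nabla g,\qquad
\Sigma_T=M_T\nabla g+\mu_T\nu .
\]
For $T\notin\Nh$ put $G_T=\av{\nabla p}_T$ and $\Sigma_T=\beta G_T$. Then
$\Sigma_T=B_TG_T$ on every element.

We also need continuous counterparts of these constants. Near $\Gamma$ let
\[
\mu_p=\rho\nabla p^+\cdot\nabla\varphi,\qquad
\xi_p=\nabla p^+-\rho^{-1}\mu_p\nabla\varphi .
\]
On the union of the elements of $\Nh$, let $\mu_h$ and $\xi_h$ be continuous and
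piecewise linear, with value at each vertex equal to the mean of $\mu_p$ and
$\xi_p$ over the ball of radius $h$ about it. Put
\[
M_h=\xi_h\otimes\nabla\varphi-\nabla\varphi\otimes\xi_h,\qquad
p^\circ=p^+-\rho^{-1}\mu_h\varphi_h,\qquad r=p^\circ+\mu_h\varphi_h-p^- .
\]

\begin{lemma}\label{lem:local}
For $T\in\Nh$,
\begin{gather}
h^{1/2}(\rho|\xi_T|+|\mu_T|)\lesssim\eps_T,\label{la}\\
\|\beta^\pm\nabla p^\pm-\beta^\pm\xi_T-\mu_T\nu\|_{0,\omega_T}\lesssim E_T,\label{lb}\\
\rho\|\nabla p^\circ-\xi_T\|_{0,T}+\|\nabla r\|_{0,T}+h^{-1}\|r\|_{0,T}\lesssim E_T.
\label{lc}
\end{gather}
If $z$ is any of $\mu_h-\mu_T$, $\rho(\xi_h-\xi_T)$ and $\rho(M_h-M_T)$, then
\begin{equation}\label{ld}
|z|+h|\nabla z|\lesssim\eps_T\quad\text{on }T.
\end{equation}
\end{lemma}
\begin{proof}
The bound \eqref{la} follows from the definition of $E_T$, and \eqref{lb} for the
plus sign is the Poincar\'e inequality. Since $|\nabla\varphi-\nu|\lesssim h$ on
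$\omega_T$, these two bounds imply
\begin{equation}\label{fields}
\rho\|\xi_p-\xi_T\|_{0,\omega_T}+\|\mu_p-\mu_T\|_{0,\omega_T}\lesssim E_T .
\end{equation}
This bounds the nodal values of $\mu_h-\mu_T$ and $\rho(\xi_h-\xi_T)$, and
\eqref{ld} follows from an inverse estimate and \eqref{la}.

If $z\in H^1(\omega_T)$ vanishes on $\Gamma$, then
\begin{equation}\label{fried}
\|z\|_{0,\omega_T}\lesssim h\|\nabla z\|_{0,\omega_T}.
\end{equation}
Indeed, $x_T\in U_{3Lh}$, so each of the functions
$z1_{\Omega^\pm}\in H^1(\omega_T)$ vanishes on a fixed fraction of $\omega_T$. By the
jump conditions, $\nabla p^--\xi_p-\mu_p\nabla\varphi$ vanishes on $\Gamma$. Thus
\eqref{fried} and \eqref{fields} give \eqref{lb} for the minus sign.

Finally, we have
\begin{align*}
\rho(\nabla p^\circ-\xi_T)&=(\rho\nabla p^+-\rho\xi_T-\mu_T\nu)
-\nabla((\mu_h-\mu_T)\varphi_h),\\
r&=\big[p^+-p^-+(1-\rho^{-1})\mu_T\varphi\big]
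+(1-\rho^{-1})(\mu_h\varphi_h-\mu_T\varphi).
\end{align*}
The bracket vanishes on $\Gamma$, and its gradient is $O(E_T)$ in $L^2(\omega_T)$ by
\eqref{la} and \eqref{lb}. So \eqref{fried} applies to it. The other terms are
bounded by \eqref{la}, \eqref{lb} and \eqref{ld}, which proves \eqref{lc}.
\end{proof}

With the cutoff $\vartheta=\min\{1,(L+1-|\varphi|/h)_+\}$, define two functions in
$H_0^1(\Omega)$:
\[
p_*=\vartheta(p^\circ+\mu_h\tilde y)+(1-\vartheta)p,\qquad
\hat p=p_*+\mu_h(y-\tilde y).
\]
The difference $p_*-\tilde p$ is zero where $\varphi_h>0$ and equals $\vartheta r$
elsewhere. Hence
\begin{equation}\label{pstar}
\|\beta_h\nabla_h(p_*-\tilde p)\|_{0,T}+h^{-1}\|p_*-\tilde p\|_{0,T}\lesssim E_T
\qquad\forall T\in\Th .
\end{equation}
On non-interface elements $\hat p=p_*$. On interface elements
$p_*=p^\circ+\mu_h\tilde y$ and $\hat p=p^\circ+\mu_hy$. Our interpolant is the
function $u_I\in\Sh$ that has the same face means as $\hat p$. It satisfies
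$\nabla u_I|_T=\av{\nabla\hat p}_T$.

\begin{theorem}\label{thm:int}
On every element $|\nabla u_I-G_T|_B\lesssim\eps_T$. Moreover,
\[
\|\tilde p-Ru_I\|_0+h\|\beta_h^{1/2}\nabla_h(\tilde p-Ru_I)\|_0\lesssim h^2\|f\|_0 .
\]
\end{theorem}
\begin{proof}
By \eqref{pstar} we may replace $\tilde p$ by $p_*$. On a non-interface element,
\eqref{pstar} and either \eqref{lb} or the Poincar\'e inequality give
\begin{equation}\label{nonint}
\beta_h\|\nabla p_*-G_T\|_{0,T}\lesssim E_T .
\end{equation}
This yields the required local bounds, since $\nabla u_I=\av{\nabla p_*}_T$ and
$p_*-u_I$ has zero face means.

On an interface element, $\hat p=p^++\mu_h\chi$ with $\chi=y-\varphi_h/\rho$, and
$|\chi|\lesssim g_-+h/\rho$ by \eqref{sizes}. Using
$\av{\nabla z}_T=-d\sum_i\av{z}_{F_i}\nabla\lambda_i$, we find
\[
\nabla u_I-G_T=\big(\av{\nabla p^+}_T-\xi_T-\rho^{-1}\mu_T\nu\big)
-d\sum_i\av{(\mu_h-\mu_T)\chi}_{F_i}\nabla\lambda_i .
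\]
The first term is $O(\eps_T/\rho)$, and the $i$th mean is
$O(\eps_T(\av{g_-}_{F_i}+h/\rho))$. The first assertion now follows from
\eqref{Bbounds}.

By \eqref{lb} and \eqref{pstar},
\begin{equation}\label{coef}
\rho|\xi_T(u_I)-\xi_T|+|\mu_T(u_I)-\mu_T|\lesssim\eps_T+\eps_{K_T^-}.
\end{equation}
On $T$ we write
\[
Ru_I-p_*=\big[\av{p^\circ}_{F_T}+\xi_T(u_I)\cdot(x-x_T)-p^\circ\big]
+\av{(\mu_h-\mu_T(u_I))y}_{F_T}-(\mu_h-\mu_T(u_I))\tilde y .
\]
The bracket has mean zero on $F_T$. By \eqref{sizes}, \eqref{lc}, \eqref{ld} and
\eqref{coef}, both $h^{-1}\|Ru_I-p_*\|_{0,T}$ and
$\|\beta_h^{1/2}\nabla(Ru_I-p_*)\|_{0,T}$ are $O(E_T+E_{K_T^-})$. It remains to sum
the squares and use \eqref{sumE}.
\end{proof}

\section{The penalty-free scheme and its $H^1$-error estimate}\label{sec:H1}

The method is as follows. Find $u_h\in\Sh$ such that
\begin{equation}\label{scheme}
a_h(u_h,v)=(f,Rv)\qquad\forall v\in\Sh,\qquad\text{and set }p_h=Ru_h .
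\end{equation}
The matrix is the ordinary Crouzeix--Raviart matrix for the tensors $B_T$, so it is
symmetric positive definite. The operator $R$ enters only the load vector and the
output.

The consistency error will be estimated with a Raviart--Thomas field close to
$\Sigma_T$. In case (I) the factor $\kappa_T$ in \eqref{Binv} is not bounded
uniformly in $\rho$, even for right triangles. It is large only if $F_T^*$ is nearly
parallel to the normal of $\Gamma$, and we shall divert the interpolation error
away from such faces. Given $\eta_0>0$, call an interface element $T$ and its face
$F_T^*$ \emph{critical} if $\eta_T<\eta_0$.

\begin{lemma}\label{lem:loop}
In case {\rm(I)} one can choose $\eta_0=\eta_0(c_0,d)>0$ so that the following holds.
For each critical face $F$ with unit normal $n_F$ there is a divergence-free
$z_F\in\Vh$ whose normal component is $1$ on $F$ and $0$ on all other critical
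faces. It satisfies $|z_F|\le C$ and is supported within distance $Ch$ of $F$.
\end{lemma}
\begin{proof}
Let $K,K'$ be the two elements sharing $F$, and let $n_*$ be the value of
$\nabla\varphi$ at a point of $F$. Consider the segments of length $8h$ and direction
$-n_*$ that start in the inscribed ball of $K$. Together they meet a bounded number
of faces. A critical face $F'$ among these satisfies
$|n_*\cdot n_{F'}|\le\eta_0+Ch$, so its projection along $n_*$ has measure at most
$C(\eta_0+Ch)h^{d-1}$. The projection of the ball has measure at least $ch^{d-1}$.
For small $\eta_0$ and $h_0$, one of the segments therefore meets no critical face.
The same holds for $K'$.

At the starting points $\varphi\le2h$, and along the segments
$\nabla\varphi\cdot n_*\ge7/8$. So $\varphi\le-5h$ at the two end points, which are at
most $2h$ apart. The segment joining them lies outside $U_h$ and meets no critical
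face. We have obtained a path from $K$ to $K'$ that avoids all critical faces.
After a small perturbation it passes between elements only through interiors of
faces. Remove repetitions from the resulting chain of elements, and close the chain
through $F$. Let $z_F$ carry the flux $|F|$ around this cycle and have zero flux
through all other faces.
\end{proof}

\begin{lemma}\label{lem:tau}
There is $\tau\in\Vh$ with $\Div\tau|_T=-\av{f}_T$ for all $T$ and
\[
\sum_T|T|\,|\tau(a_T)-\Sigma_T|_{B^{-1}}^2\lesssim h^2\|f\|_0^2 ,
\]
where $\tau(a_T)$ is the value of $\tau|_T$ at $a_T$.
\end{lemma}
\begin{proof}
The field $wM_h$, extended by zero, is skew and Lipschitz. Hence
\[
\hat\sigma=\sigma+\Div(wM_h)
\]
belongs to $H(\Div,\Omega)$ and has divergence $-f$. Let $\tau^0\in\Vh$ have the same
face fluxes as $\hat\sigma$. We claim that
\begin{equation}\label{tau0}
|\tau^0-\Sigma_T|\lesssim\eps_T\quad\text{on every }T .
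\end{equation}
For $T\notin\Nh$ this is the standard estimate. For $T\in\Nh$,
\[
\hat\sigma-\Sigma_T=(\sigma-\beta M_T\nabla\varphi-\mu_T\nu)
+M_T\nabla(\beta\varphi-\tilde g)+\Div(w(M_h-M_T)).
\]
It suffices to show that each term has flux $O(h^{d-1}\eps_T)$ through each face $F$
of $T$. On $\Omega^\pm$ the first term is the restriction of
$z^\pm=\beta^\pm\nabla p^\pm-\beta^\pm M_T\nabla\varphi-\mu_T\nu$. Since
$M_T\nu=\xi_T$, Lemma \ref{lem:local} gives
$\|z^\pm\|_{0,T}+h\|\nabla z^\pm\|_{0,T}\lesssim E_T$, and we apply the trace
inequality to both fields. The normal component of the second term is
$-M_Tn_F\cdot\nabla(\beta\varphi-\tilde g)$, and the constant vector $M_Tn_F$ is
tangent to $F$. Its flux is thus an integral over $\partial F$. As
$|\beta\varphi-\tilde g|\le C\rho h^2$, this flux is $O(h^d\rho|\xi_T|)$, and
\eqref{la} applies. The third term is $O(\eps_T)$ pointwise by \eqref{sizes} and
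\eqref{ld}. This proves \eqref{tau0}. In cases (II) and (III) we take $\tau=\tau^0$
and use Lemma \ref{lem:element} and \eqref{sumE}.

In case (I), assign to each critical face $F$ a critical element $T(F)$ with
$F^*_{T(F)}=F$. If there are two, take one with the larger $\kappa_T$. Put
\[
\tau=\tau^0+\sum_Fc_Fz_F,\qquad c_F=(\Sigma_{T(F)}-\tau^0)\cdot n_F|_F=O(\eps_{T(F)}).
\]
By Lemma \ref{lem:loop}, $\sum_T|T||\tau(a_T)-\Sigma_T|^2\lesssim\sum_TE_T^2$. On
noncritical interface elements $\kappa_T\lesssim1$. By \eqref{Binv} it remains to
bound $\kappa_T((\tau(a_T)-\Sigma_T)\cdot n_F)^2$ for critical $T$ and $F=F_T^*$.
Since $a_T\in F$, we have $\tau(a_T)\cdot n_F=\Sigma_{T(F)}\cdot n_F$. So the term
vanishes if $T=T(F)$.

Otherwise let $T'=T(F)$, so that $\kappa_T\le\kappa_{T'}$. The vectors $n_T^*$ and
$n_{T'}^*$ are opposite, and the vectors $n$ of the two elements differ by $O(h)$.
Hence $\eta_T+\eta_{T'}\lesssim h$, and both numbers are nonnegative. Let
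$\nabla_Fg$ be the tangential gradient on $F$, which is $O(H_1)$. For both elements
$\Sigma\cdot n_F=\mu\,\nu\cdot n_F-\nabla_Fg\cdot Mn_F$, with their respective
$\Sigma,\mu,\nu,M$. By \eqref{ld} and the continuity of $M_h$,
\[
|(\Sigma_T-\Sigma_{T'})\cdot n_F|\lesssim|\mu_T|\eta_T+|\mu_{T'}|\eta_{T'}
+\rho^{-1}H_1(\eps_T+\eps_{T'}).
\]
Now $\kappa_T\eta_T^2\lesssim h$ and
$\kappa_T\eta_{T'}^2\le\kappa_{T'}\eta_{T'}^2\lesssim h$ by \eqref{Binv}. Also
$\kappa_TH_1^2\lesssim H_0H_1\le4\rho^2$. With \eqref{la}, the term in question is
$O(\eps_T^2+\eps_{T'}^2)$.
\end{proof}

On an element, a Raviart--Thomas field has the form
$\tau=\tau(a_T)+d^{-1}(\Div\tau)(x-a_T)$, and $x-a_T$ is tangent to all faces except
$F_T$. For linear $v$ it follows that
\begin{equation}\label{green}
\int_{\partial T}(\tau\cdot n_{\partial T})\,v
=|T|\big(\tau(a_T)\cdot\nabla v+v(x_T)\Div\tau\big).
\end{equation}

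\begin{theorem}\label{thm:H1}
Let $p$ solve \eqref{weak} and let $p_h$ be given by \eqref{scheme}. In each of the
cases {\rm(I)--(III)}, if $Lh\le h_0$, then
\[
\|\nabla_h(p-p_h)\|_0+\|\beta_h^{1/2}\nabla_h(\tilde p-p_h)\|_0\le CL^sh\|f\|_0 .
\]
Here $C$, $s$ and $h_0$ depend only on $\Omega$, $\Gamma$ and $c_0$. In case
{\rm(I)}, $L=1$, and the estimate is uniform in $\rho$.
\end{theorem}
\begin{proof}
Let $e=u_h-u_I$ and take $\tau$ from Lemma \ref{lem:tau}. For $v=e$ the left sides
of \eqref{green} sum to zero. Since $\Sigma_T=B_TG_T$,
\[
a_h(e,e)=\sum_T\int_Tf\,(Re-e(x_T))
+\sum_T|T|\big(\tau(a_T)-\Sigma_T+B_T(G_T-\nabla u_I)\big)\cdot\nabla e .
\]
By \eqref{stab}, Lemma \ref{lem:tau} and Theorem \ref{thm:int}, the right side is
$O(h\|f\|_0\,a_h(e,e)^{1/2})$. Thus
\begin{equation}\label{super}
a_h(e,e)\lesssim h^2\|f\|_0^2 .
\end{equation}
The weighted estimate follows from \eqref{stab} and Theorem \ref{thm:int}. The
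unweighted one then follows from $\beta_h\ge1$ and \eqref{mismatch}.
\end{proof}

\section{$L^2$-error estimate}\label{sec:L2}

A term-by-term estimate of the energy error on the interface elements gives only
the order $h^{3/2}$. The next lemma shows that the leading terms cancel in the sum.

\begin{lemma}\label{lem:energy}
$a_h(u_I,u_I)=(f,p)+O(h^2\|f\|_0^2)$.
\end{lemma}
\begin{proof}
Let $\simeq$ denote equality up to $O(h^2\|f\|_0^2)$. By \eqref{pstar} and
\eqref{mismatch},
\[
\int_\Omega\beta_h|\nabla p_*|^2
\simeq\int_\Omega\tilde\sigma\cdot\big(\nabla_h\tilde p+2\nabla_h(p_*-\tilde p)\big)
\simeq\int_\Omega\sigma\cdot\big(\nabla p+2\nabla(p_*-p)\big)
=(f,2p_*-p)\simeq(f,p).
\]
It remains to prove $\sum_TD_T\simeq0$, where
$D_T=|T||\nabla u_I|_B^2-\int_T\beta_h|\nabla p_*|^2$. On a non-interface element,
$D_T=-\beta_h\|\nabla p_*-\av{\nabla p_*}_T\|_{0,T}^2=O(E_T^2)$ by \eqref{nonint}.

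Let $T$ be an interface element. Put
\[
J(g,y)=(M_T\nabla g+\mu_T\nu)\cdot\big(2\nabla(p^\circ+\mu_hy)-\xi_T-\mu_T\nabla y\big),
\]
and define $J(\tilde g,\tilde y)$ in the same way. Then
\begin{align*}
\av{J(g,y)}_T&=\Sigma_T\cdot(2\nabla u_I-G_T)=|\nabla u_I|_B^2-|\nabla u_I-G_T|_B^2,\\
J(\tilde g,\tilde y)&=\beta_h|\nabla p_*|^2
-\beta_h|\nabla p_*-\xi_T-\mu_T\nabla\tilde y|^2 .
\end{align*}
By Theorem \ref{thm:int}, \eqref{lb} and \eqref{pstar},
$D_T=\int_T(J(g,y)-J(\tilde g,\tilde y))+O(E_T^2)$.

Let $\zeta=y-\tilde y$ and $V=(gy-\tilde g\tilde y)/2$. Then
$\nabla V=y\nabla g-\tilde y\nabla\tilde g$, and \eqref{sizes} gives
$|V|\lesssim h^2$ and $|\nabla V|\lesssim\rho h$. Since $M_T$ is skew and $\nabla y$
is parallel to $\nabla g$, we have $M_T\nabla g\cdot\nabla y=0$. The same holds for
$\tilde g$ and $\tilde y$. Therefore
\begin{equation}\label{JJ}
J(g,y)-J(\tilde g,\tilde y)=M_T\nabla w\cdot(2\nabla p^\circ-\xi_T)
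+2M_T\nabla V\cdot\nabla\mu_h+\Div\big(\mu_T(2\mu_h-\mu_T)\zeta\nu\big).
\end{equation}
We now replace the element constants by continuous fields. With $\delta M=M_h-M_T$,
the first term on the right of \eqref{JJ} equals
\[
2\Div(wM_h)\cdot\nabla p^\circ-2\Div(w\,\delta M)\cdot(\nabla p^\circ-\xi_T)
-\Div\big(w(2M_h-M_T)^{\mathsf T}\xi_T\big).
\]
The integral of the middle term is $O(E_T^2)$ by \eqref{lc} and \eqref{ld}. The
second term of \eqref{JJ} differs from $2\Div(VM_h)\cdot\nabla\mu_h$ by
$2\Div(V\delta M)\cdot\nabla\mu_h=O(\eps_T^2)$. Next, using
$\nabla\varphi-\nu=O(h)$, $\xi_T\perp\nu$, \eqref{la} and \eqref{ld}, we obtain
\begin{align*}
(2M_h-M_T)^{\mathsf T}\xi_T
&=2(\xi_h\cdot\xi_T)\nabla\varphi-2(\nabla\varphi\cdot\xi_T)\xi_h
-|\xi_T|^2\nu/|\nu|^2=|\xi_h|^2\nabla\varphi+O(\eps_T^2/\rho^2),\\
\mu_T(2\mu_h-\mu_T)\nu&=\mu_h^2\nabla\varphi+O(\eps_T^2).
\end{align*}
These two expressions occur under a divergence, multiplied by $w=O(\rho h)$ and
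$\zeta=O(h)$ respectively. By the divergence theorem their remainders contribute
$O(h^d\eps_T^2)$. Altogether,
\[
D_T=\int_T\Big(2\Div(wM_h)\cdot\nabla p^\circ+2\Div(VM_h)\cdot\nabla\mu_h
+\Div\big((\mu_h^2\zeta-|\xi_h|^2w)\nabla\varphi\big)\Big)+O(E_T^2).
\]
The Lipschitz functions $w$, $V$ and $\zeta$ vanish off the interface elements. So
their supports lie in the interior of $U_{(L+1)h}$, where $p^\circ$ and $\mu_h$ are
in $H^1$. The fields $\Div(wM_h)$ and $\Div(VM_h)$ are divergence free. Each of the
three integrals therefore sums to zero over the interface elements, and
\eqref{sumE} gives $\sum_TD_T\simeq0$.
\end{proof}

The error operator $f\mapsto p-p_h$ is self-adjoint on $L^2(\Omega)$, because $a_h$
is symmetric and the same $R$ appears in the load and in the output. Its norm is
thus the supremum of $|(f,p-p_h)|$ over $\|f\|_0=1$. With $e=u_h-u_I$,
\[
(f,p_h)=a_h(u_h,u_h)=a_h(e,e)+2(f,Ru_I)-a_h(u_I,u_I).
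\]
By \eqref{super}, Theorem \ref{thm:int}, \eqref{mismatch} and Lemma
\ref{lem:energy}, the right side is $(f,p)+O(h^2\|f\|_0^2)$. We have proved the
following theorem.

\begin{theorem}\label{thm:L2}
Under the hypotheses of Theorem \ref{thm:H1},
\[
\|p-p_h\|_0\le CL^sh^2\|f\|_0 ,
\]
where $C$ and $s$ depend only on $\Omega$, $\Gamma$ and $c_0$. In case {\rm(I)} the
estimate is uniform in $\rho$.
\end{theorem}

\begin{remark}
The neighbors $K_T^\pm$ serve only to control the dependence on $\rho$. One may
instead determine the coefficients in \eqref{R} from
$\nabla v|_T=\xi_T(v)+\mu_T(v)m\nabla g$ with $\xi_T(v)\perp\nu$. Then $Rv|_T$ is the
member of $\widehat S_h(T)$ for which $Rv\circ X_T$ has the face means of $v$ (Remark
\ref{rem:bent}), and the load is also assembled element by element. The choice of
coefficients was used only in \eqref{stab} and \eqref{coef}. By Lemma
\ref{lem:element} and the first assertion of Theorem \ref{thm:int}, both remain
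true with constants depending on $\rho$. So do Theorems \ref{thm:H1} and
\ref{thm:L2}.
\end{remark}

\section{A locally conservative flux}\label{sec:flux}

The velocity estimate in \cite{KW} assumes $\sigma\in H^1(\Omega)^d$, which forces
$p$ to be constant on $\Gamma$. We construct a conservative flux that needs no such
assumption. In this section the constants may depend on $\rho$ and $L$.

By \eqref{R}, $Rv-v(x_T)$ depends only on the element gradients of $v$. So there is a
locally computable piecewise constant field $j$ with
\[
\sum_T\int_Tf\,(Rv-v(x_T))=\sum_T|T|\,j_T\cdot\nabla v|_T
\]
for all piecewise linear $v$, continuous or not. By \eqref{stab},
$\|j\|_0\le Ch\|f\|_0$. Put
\[
\tau_h|_T=B_T\nabla u_h-j_T-d^{-1}\av{f}_T\,(x-a_T).
\]
By \eqref{green} and \eqref{scheme},
$\sum_T\int_{\partial T}(\tau_h\cdot n_{\partial T})v=0$ for all $v\in\Sh$. Hence
$\tau_h\in\Vh$. By \eqref{super} and Theorem \ref{thm:int},
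$\sum_T\|\tau_h-\Sigma_T\|_{0,T}^2\le Ch^2\|f\|_0^2$. For $T\in\Nh$,
\[
\hat\sigma-\Sigma_T=(\sigma-\tilde\sigma)+(\tilde\sigma-\beta_h\xi_T-\mu_T\nu)
+\Div(w(M_h-M_T)).
\]
With \eqref{mismatch} and Lemma \ref{lem:local}, and the Poincar\'e inequality on
the other elements, this gives $\|\hat\sigma-\tau_h\|_0\le Ch\|f\|_0$.

It remains to remove the correction $\Div(wM_h)$. Let $\xi_h^*$ be continuous and
piecewise linear on the interface elements. Its value at a vertex is $\xi_K(u_h)$,
for one interface element $K$ containing that vertex. Define
\[
M_h^*=\xi_h^*\otimes\nabla\varphi-\nabla\varphi\otimes\xi_h^*,\qquad
\sigma_h=\tau_h-\Div(wM_h^*).
\]
At that vertex,
$|\xi_h^*-\xi_h|\le|\xi_K(u_h-u_I)|+C(\eps_K+\eps_{K_K^-})$ by \eqref{coef} and
\eqref{ld}. An inverse estimate, \eqref{sizes} and \eqref{super} give
$\|\Div(w(M_h^*-M_h))\|_0\le Ch\|f\|_0$. Since
$\sigma-\sigma_h=\hat\sigma-\tau_h+\Div(w(M_h^*-M_h))$, we arrive at the following
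result.

\begin{theorem}\label{thm:flux}
Under the hypotheses of Theorem \ref{thm:H1}, $\sigma_h\in H(\Div,\Omega)$,
$-\Div\sigma_h=\av{f}_T$ on every element, and $\|\sigma-\sigma_h\|_0\le Ch\|f\|_0$.
The constant depends only on $\Omega$, $\Gamma$, $c_0$, $\rho$ and $L$.
\end{theorem}

\section{An example showing that the angle condition is sharp}\label{sec:sharp}

Every $3\times3$ element matrix with zero row and column sums is the
Crouzeix--Raviart matrix of some tensor. The next theorem therefore covers all
nonnegative element matrices of this kind, symmetric or not, including those of
\cite{KW}. It also covers every locally assembled load vector. We call an element
\emph{uncut} if its interior does not meet $\Gamma$.

\begin{theorem}\label{thm:sharp}
Let $\rho>1$, $\alpha>\alpha_\rho$, $\Omega=(-1,1)^2$ and $Q=[-1/8,1/8]^2$. There are
a smooth interface, two piecewise smooth solutions $p^1,p^2$ of \eqref{weak} whose
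data vanish near $Q$, quasi-uniform meshes with $h\to0$ and all angles at most
$\alpha$, and $c>0$, with the following property. Let $B_T=\beta I$ on the uncut
elements in $Q$, and let $B_T$ be any matrix with $B_Tz\cdot z\ge0$ for all $z$ on the
others. Suppose that $u^1,u^2\in\Sh$ satisfy $a_h(u^i,v)=0$ for all $v\in\Sh$
supported in $Q$. Then
\[
\sum_{i=1}^2\ \sum_{T\subset Q\ \mathrm{uncut}}\|\nabla(p^i-u^i)\|_{0,T}^2\ge ch .
\]
\end{theorem}
\begin{proof}
Let $\Gamma$ be a smooth closed curve that coincides with $\{x_2=0\}$ in
$[-1/2,1/2]^2$, with $\Omega^+$ above it. Let $\psi\in C_c^\infty(-1/2,1/2)$ equal $1$
on $[-1/4,1/4]$. The functions
\[
p^1=x_1\psi(x_1)\psi(x_2),\qquad p^2=\beta^{-1}x_2\psi(x_1)\psi(x_2)
\]
satisfy the jump conditions, and their data vanish near $Q$.

Fix $\delta\in(\rho^{-1/2},1)$ with $\pi/2+2\arctan\delta\le\alpha$. Take a uniform
square grid with a vertex at the origin, and cut the squares by the diagonals of
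direction $(1,1)$. We rescale lengths and function values so that the spacing is
$1$, which leaves gradients unchanged. At every fourth grid point $O$ of
$\Gamma\cap\frac12Q$, in coordinates centered at $O$, move
\[
(0,-1)\ \text{to}\ A=(-\delta,-1),\qquad (1,0)\ \text{to}\ D=(1,\delta).
\]
No triangle degenerates and no edge turns by more than $\arctan\delta$, so all angles
are at most $\alpha$. Of the six triangles at $O$, only $T=OAD$ is cut. Let
$\epsilon$ be the maximum of $|\nabla(p^i-u^i)|$ over the other five and over
$i=1,2$. We show that $\epsilon\ge c(\rho,\delta)>0$. This suffices, since there are
at least $c/h$ points $O$ and each triangle has area at least $ch^2$ before
rescaling.

For a unit vector $t=(t_1,t_2)$ let $p^t=t_1p^1+t_2p^2$ and $u^t=t_1u^1+t_2u^2$. The
fluxes of $\beta\nabla p^t$ out of $T$ through $OA$ and $OD$, and the difference of
the means of $p^t$ on these edges, are
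\[
\Phi_A=-t_1+\delta t_2,\qquad \Phi_D=-\rho\delta t_1+t_2,\qquad
W=\av{p^t}_{OA}-\av{p^t}_{OD}=-\tfrac12\big((1+\delta)t_1+(1+\delta/\rho)t_2\big).
\]
If $\Phi_A+\Phi_D=0$, then $t$ is a multiple of $(1+\delta,1+\rho\delta)$. For this
vector $\Phi_A=\rho\delta^2-1>0$ and $W<0$. By compactness of the unit circle,
\begin{equation}\label{gap}
|\Phi_A+\Phi_D|+(\Phi_AW)_-\ge c>0\qquad\text{for all unit }t .
\end{equation}

Let $\Phi_A^h$, $\Phi_D^h$, $W^h$ be the same quantities for $B_T\nabla u^t$ and $u^t$.
The discrete equations of the edges $OA$ and $OD$ say that $\Phi_A^h$ and $\Phi_D^h$
can be computed from the adjacent uncut triangles. The five uncut triangles also
connect $OA$ to $OD$. Hence
\[
|\Phi_A^h-\Phi_A|+|\Phi_D^h-\Phi_D|+|W^h-W|\le C\epsilon ,
\]
with $C$ independent of $B_T$. Since $\Phi_A^h+\Phi_D^h$ is linear in $t$, it vanishes
for some unit $t$. For this $t$ the discrete flux through $AD$ is zero, and so
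\[
\Phi_A^hW^h=|T|\,B_T\nabla u^t\cdot\nabla u^t\ge0 .
\]
The left side of \eqref{gap} is then at most $C(\epsilon+\epsilon^2)$, which bounds
$\epsilon$ from below.
\end{proof}

In the plane, case (II) and Theorem \ref{thm:sharp} thus identify $\alpha_\rho$ as the
threshold for schemes of this kind that change only the cut elements. Beyond it
some uncut elements must in general be changed, as in case (III). We have not
settled the borderline $\alpha=\alpha_\rho$. We also do not know whether the
logarithms in case (III), or the dependence on $\rho$ in Theorem \ref{thm:flux}, can
be removed.

\section*{Appendix: Proof of Lemma \ref{lem:element}}

Write $\varphi_i=\varphi(a_i)$ and $g_i=g(a_i)$. We have $\gamma\le|k|\le C\rho$ and
$m\ge\max(\theta,\rho^{-2})$. So the first bound in \eqref{Bbounds} follows from
\eqref{forms} once $\gamma$ is bounded below. The divergence theorem for
$(x-a_i)g_-$ gives
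\begin{equation}\tag{A.1}\label{facemean}
d\av{g_-}_{F_i}=(d+1)\av{g_-}_T+\theta g_i,\qquad\text{and hence}\qquad
\av{g_-}_{F_i}\lesssim\theta hH_i .
\end{equation}

\medskip\noindent\emph{Case} (I). The numbers
$c_{ij}=-\nabla\lambda_i\cdot\nabla\lambda_j$, $i\ne j$, are nonnegative, and
\[
\gamma|\nu|^2=\sum_{i<j}c_{ij}(g_i-g_j)(\varphi_i-\varphi_j),\qquad
\nabla\lambda_0\cdot\nu=\sum_{j\ge1}c_{0j}(\varphi_0-\varphi_j)\ge0 .
\]
The second formula gives $\eta_T\ge0$. Since $g_i-g_j\ge\varphi_i-\varphi_j\ge0$ for
$i<j$, the first gives $\gamma\ge1$. Keeping only the terms with $i=0$, we also get
$\gamma|\nu|^2\ge(g_0-g_1)\nabla\lambda_0\cdot\nu$, so that
$\eta_T(H_0-H_1)\lesssim\gamma$. Thus $\eta_TH_0\lesssim\gamma+H_1\le2\gamma H_1$, that
is, $\kappa_T\eta_T\lesssim1$.

As $g\ge-h$ on $T$, at a point with $g<0$ we have $\lambda_jH_j\le2$ for all $j$. The
pair $(\lambda_0,\lambda_1)$ has bounded density with respect to normalized measure
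on $T$, and so has $\lambda_j$ on $F_i$ for $j\neq i$. With $H_j\le2\rho$ and
$H_i'=\max_{j\ne i}H_j$, we conclude that
\begin{equation}\tag{A.2}\label{fractions}
m\lesssim\frac1{H_0H_1},\qquad \av{g_-}_{F_i}\lesssim\frac h{H_i'} .
\end{equation}
From $|\nu|k=\sum_jg_j\nabla\lambda_j$ we get
$|k\cdot z|\lesssim H_0|z\cdot n_T^*|+H_1|z|$. Together with \eqref{forms} and
\eqref{fractions}, this proves \eqref{Binv}.

The vector $\gamma\nabla\lambda_i-(\nabla\lambda_i\cdot n)k$ is linear in $k$ and
vanishes for $k=\nabla\lambda_i$. It therefore does not depend on $g_i$, and it is
$O(H_i'/h)$. By \eqref{forms}, \eqref{facemean} and \eqref{fractions},
\[
\av{g_-}_{F_i}^2|\nabla\lambda_i|_B^2\lesssim
1+\frac{H_i}{\gamma H_i'}\,(h\nabla\lambda_i\cdot n)^2 .
\]
For $i\ge1$ we have $H_i\le H_i'$. For $i=0$ the last term is
$O(\kappa_T\eta_T^2)=O(1)$. This proves \eqref{Bbounds}.

\medskip\noindent\emph{Case} (II). Choose coordinates with $\varphi_h=|\nu|x_2$ on
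$T$. For $t\ge1$, let $\gamma(t)$ be the value of $\gamma$ when the contrast is $t$.
It is affine in $t$, and $\gamma(1)=1$. It is also the factor by which the signed
area of $T$ changes when its vertices are moved by the map that multiplies $x_2$ by
$t$ in the upper half-plane.

Suppose that $\gamma(t)=0$ for some $t\in(1,\rho']$. The moved vertices then lie on
a line, which is neither horizontal nor vertical because $T$ is nondegenerate. So
the vertices of $T$ lie on a broken line with slopes $\ell$ and $\ell/t$. The angle
of $T$ at the middle vertex is at least
\[
\pi-|\arctan\ell-\arctan(\ell/t)|\ge\pi-\big(\arctan t^{1/2}-\arctan t^{-1/2}\big)
=\alpha_t\ge\alpha_{\rho'}>\alpha ,
\]
a contradiction. Hence $\gamma(\rho')>0$, and
$\gamma(\rho)\ge(\rho'-\rho)/(\rho'-1)\ge1/L$. As $\rho\le L$, the remaining bounds
are immediate from \eqref{forms}.

\medskip\noindent\emph{Case} (III). Fix a vertex $a_i$ and let
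$\Lambda=\Psi'(\varphi_i/h)\in[1,\rho]$. Then
$g_j-g_i=\Lambda(1+\delta_j)(\varphi_j-\varphi_i)$ with $|\delta_j|\le e^{c_1}-1$. By
the choice of $c_1$, $|\nabla g-\Lambda\nu|\le\Lambda/4$. Since $|\nu|\ge1/2$,
\[
\tfrac12\le\tfrac12\Lambda\le\gamma\le|k|\le\tfrac32\Lambda .
\]
If $\theta=0$, then $g_-=0$ and $m|k|^2\le9/4$, and the bounds follow from
\eqref{forms}. If $\theta>0$, choose $a_i$ with $g_i<0$. On $[t_0,t_1]$ we have
$\Psi'=1+c_1(\Psi-t_0)$, so $\Lambda\le1+c_1|t_0|\le L$. Thus $|k|\lesssim1$ and
$H_j\lesssim1$ for all $j$. Now \eqref{forms} gives $|z|_{B^{-1}}\lesssim|z|$ and
$|z|_B\lesssim\theta^{-1/2}|z|$, and \eqref{facemean} gives the second bound in
\eqref{Bbounds}. \qed

\end{document}
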